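\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ks}{K^{\mathrm{sine}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\title{Optimal Relaxation of the Rising GUE Eigenvalue Process from a Fixed Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

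\begin{abstract}
We determine when, and how fast, the rising GUE eigenvalue process started from an arbitrary configuration reaches local equilibrium. To the configuration, the energy and the number $T$ of steps we attach an explicit number $\Lambda\le 2T$. The local statistics converge to the sine process if and only if $\Lambda\to\infty$, and the distance of the multilevel kernel from the extended semi-discrete sine kernel is then of exact order $1/\Lambda$. When the process starts from the spectrum of an $m\times m$ Wigner matrix with $4+\varepsilon$ moments, convergence at a fixed bulk energy holds if and only if $T\to\infty$, at the exact rate $1/T$. It is uniform in the bulk if and only if $T\gg\sqrt{\log m}$, at the exact rate $\sqrt{\log(2+m/T)}/T$. This sharpens the bound $T^{-1/2}$ proved by Himwich for $\log^4m\ll T\ll m^{2/3}$. As an application, bulk universality for these Wigner matrices holds conditionally on all but any diverging number of rows and columns.
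\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface}
In this article we find the relaxation time and the rate of convergence of the rising GUE eigenvalue process started from a fixed level. This is the sequence of spectra obtained by enlarging a given $m\times m$ Hermitian matrix by independent Gaussian rows and columns. For $m=0$ it is the GUE minor process, which is determinantal \cite{JN06} and converges in the bulk to the bead process \cite{B09,ANV14}. Himwich \cite{Him26} computed the correlation kernel for every starting configuration. The main asymptotic result of that paper, \cite[Theorem 1.8]{Him26}, starts the process from the spectrum of a Wigner matrix with $4+\varepsilon$ moments. It states that if $\log^4m\ll T\ll m^{2/3}$, then with probability at least $1-m^{-25}$ the kernel after $T$ steps is within $O(T^{-1/2})$ of the extended semi-discrete sine kernel, at all bulk energies simultaneously. A version without a rate, for deterministic configurations satisfying density assumptions, is outlined in \cite[Appendix E]{Him26}.

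We remove all assumptions on the configuration and obtain matching upper and lower bounds on the error (Theorem \ref{t:main}), together with a necessary and sufficient condition for convergence (Theorem \ref{t:iff}). For Wigner initial data this gives the exact thresholds for $T$ and the exact order of the error above them (Theorem \ref{t:wigner}). The uniform threshold $\sqrt{\log m}$ is also the size of the largest bulk gap of the GUE, in units of the mean spacing \cite{BB13}.

The closest other results concern different dynamics with deterministic data: Gelfand--Tsetlin patterns with a fixed top row \cite{Met13}, noncolliding random walks \cite{GP19}, and Gaussian perturbations of a Hermitian matrix \cite{CNV19}. These papers give sufficient conditions for sine statistics. Without conditioning on a level, Huang \cite{H22} proved convergence of Wigner minors to the bead process. At the spectral edge the minor process needs about $m^{2/3}$ steps to decorrelate \cite{BCEHK,BX26}. Unconditioned bulk universality is known under weaker moment assumptions than ours \cite{Agg19}, and a quenched form of universality for deformed Wigner matrices appears in \cite{CES23}.

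We take the kernel formula of \cite{Him26} as given, and we follow the steepest descent scheme of \cite{Met13,GP19,Him26}. Contours of the shape that we start from were used by Metcalfe \cite{Met13}. What makes our estimates uniform in the configuration is that the derivative of the action is an explicit rational function times a Pick function. This is an elementary case of the factorization of generalized Nevanlinna functions \cite{DLLS00}. For Wigner data we use high moments of the loop equation, as Bourgade, Mody and Pain \cite{BMP22} did for $\beta$-ensembles, and compute them by the cumulant expansion \cite{KKP96,HK17}. Related Gaussian tail bounds and microscopic loop equations for Wigner matrices appear in \cite{BLZ} and \cite{BH26}. We prove the versions that we need.

\subsection{Ensembles, Processes and Kernels}

\begin{definition}[Wigner matrix]\label{d:wigner}
Fix $\varepsilon,C_0>0$. A Wigner matrix is a Hermitian matrix whose entries $h_{ij}$, $i\le j$, are independent and centered, with $\E|h_{ij}|^2=1$, $\E|h_{ij}|^{4+\varepsilon}\le C_0$, and $\E h_{ij}^2=0$ for $i<j$. The diagonal entries have a common law, and so do the entries above the diagonal.
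\end{definition}

This is the class considered in \cite{Him26}. The spectrum of such a matrix is simple with probability tending to one \cite{TV17}. We write $\rho_{sc}(X)=(2\pi)^{-1}\sqrt{4-X^2}$ for $|X|\le 2$, and $\HH$ for the open upper half-plane.

\begin{definition}[Rising process]
Let $m\ge0$ and $x^{(m)}=(\lambda_1,\dots,\lambda_m)\in\R^m$. Take an infinite GUE matrix with entries of variance one and replace its upper left $m\times m$ corner by $\operatorname{diag}(x^{(m)})$. Level $t\in\N$ of the rising process started from $x^{(m)}$ is the spectrum of the upper left $(m+t)\times(m+t)$ corner.
\end{definition}

Set $f(z)=e^{-z^2/2}\prod_{r=1}^m(z-\lambda_r)$. By \cite[Theorem 1.7]{Him26}, if the $\lambda_r$ are distinct, the rising process is determinantal on $\N\times\R$ with kernel
\begin{equation}\label{e:kernel}
K(t_1,y_1;t_2,y_2)=\frac{(-1)^{t_1-t_2}\,t_1!}{(t_2-1)!\,(2\pi i)^2}\int_\Gamma dz\oint dw\,\frac{(z-y_2)^{t_2-1}}{(w-y_1)^{t_1+1}}\,\frac{f(w)}{f(z)}\,\frac1{z-w}.
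\end{equation}
Here $\Gamma=b+i\R$ is oriented upwards, with $b>y_2$ so close to $y_2$ that $(y_2,b]$ contains none of $y_1,\lambda_1,\dots,\lambda_m$, and $w$ runs over a small positively oriented circle around $y_1$. The sign $(-1)^{t_1-t_2}$ is a gauge factor that we have inserted. If some $\lambda_r$ coincide, we define $K$ by the same formula.

\begin{definition}[Extended semi-discrete sine kernel]
For $a\in\HH$ let
\[
\Ks_a(n_1,x_1;n_2,x_2)=\frac1{2\pi i}\int_{\bar a}^{a}u^{n_1-n_2}e^{u(x_2-x_1)}\,du,
\]
where the path crosses $\R$ once, at a negative point if $x_1\le x_2$ and at a positive point otherwise. The sine process is the determinantal process on $\R$ with kernel $\sin(\pi(x-y))/(\pi(x-y))$.
\end{definition}

Deforming the path shows that this agrees with \cite[Definition 1.6]{Him26}, except at the jump $n_2=n_1+1$, $x_1=x_2$, where we take the one-sided value that matches \eqref{e:kernel}.

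\begin{definition}[Relaxation parameter]
For $T>0$ and $E\in\R$ let $S(z)=S_{T,E}(z)=T\log(z-E)-\log f(z)$, so that
\[
S'(z)=\frac T{z-E}+g(z),\qquad g(z)=z+\sum_{r=1}^m\frac1{\lambda_r-z}.
\]
The function $S'$ has at most one zero $z_0\in\HH$ (Lemma \ref{l:factor}). If it has one, we set
\[
a=a(T,E)=-\frac T{z_0-E}\in\HH,\qquad \Lambda=\Lambda(T,E)=(\Im z_0)^2\,|S''(z_0)|.
\]
Otherwise we set $\Lambda=0$. We always have $\Lambda\le2T$, by \eqref{e:norm} below.
\end{definition}

\subsection{Main Results}
The constants in our first result do not depend on $m$, $T$, $E$ or the configuration.

\begin{theorem}\label{t:main}
For every $L\ge1$ there is $C=C(L)$ with the following property. Let $m\ge0$, $x^{(m)}\in\R^m$, $T\in\N$ and $E\in\R$ satisfy $\Lambda\ge C$. Then, for all integers $|n_1|,|n_2|\le L$ and all $|x_1|,|x_2|\le L/\Im a$,
\begin{equation}\label{e:main}
\big|K(T+n_1,E+x_1;T+n_2,E+x_2)-\Ks_a(n_1,x_1;n_2,x_2)\big|\le\frac C\Lambda\,(\Im a)\,|a|^{n_1-n_2}e^{(x_2-x_1)\Re a}.
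\end{equation}
The order $1/\Lambda$ is always attained: there are real $\beta,\varphi$ with $|\beta|\le C$ such that, for all $|x|\le L$,
\begin{equation}\label{e:density}
\bigg|\frac\pi{\Im a}K\Big(T,E+\frac x{\Im a};T,E+\frac x{\Im a}\Big)-1-\frac{\beta x-\cos(2x+\varphi)}{2\Lambda}\bigg|\le C\Lambda^{-3/2}.
\end{equation}
\end{theorem}

In \eqref{e:main}, the number $\Im a/\pi$ is the local density and the last two factors are a gauge. No bulk assumption is made. For instance, if $m=0$ then $\Lambda=(4T-E^2)_+^{3/2}/(4\sqrt T)$, so the theorem applies up to the Airy scale. The next result shows that $\Lambda$ detects every case in which the sine process appears, at any scale.

\begin{theorem}\label{t:iff}
For each $k\in\N$ take a starting configuration with distinct points, a level $T_k\in\N$ and an energy $E_k\in\R$. The following are equivalent.
\begin{enumerate}
\item There are $\rho_k>0$ such that the image of level $T_k$ under $y\mapsto\rho_k(y-E_k)$ converges in law, for the vague topology, to the sine process.
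\item $\Lambda(T_k,E_k)\to\infty$.
\end{enumerate}
In this case one can take $\rho_k=\Im a(T_k,E_k)/\pi$.
\end{theorem}

Now let $x^{(m)}$ be the spectrum of an $m\times m$ Wigner matrix. Put $n=m+T$ and $a_X=X/2+i\pi\rho_{sc}(X)$ for $|X|<2$. We measure the error by the random variable
\[
\mathcal E_L(T,X)=\sup\bigg|n^{\frac{n_2-n_1-1}2}K\Big(T+n_1,X\sqrt n+\frac{x_1}{\sqrt n};T+n_2,X\sqrt n+\frac{x_2}{\sqrt n}\Big)-\Ks_{a_X}(n_1,x_1;n_2,x_2)\bigg|,
\]
where the supremum is over $0\le n_1,n_2\le L$ and $|x_1|,|x_2|\le L$. The factor $n^{(n_2-n_1)/2}$ is a gauge, which \cite{Him26} leaves implicit.

\begin{theorem}\label{t:wigner}
Fix $\alpha\in(0,2)$, $L\ge1$ and $D>0$. There are $C,c>0$, depending only on $\alpha,L,D,\varepsilon,C_0$, such that the following hold.
\begin{enumerate}
\item For all $m,T\ge1$, $|X|\le2-\alpha$ and $C\le u\le cT$,
\[
\PP\Big(\frac cT\le\mathcal E_L(T,X)\le\frac uT\Big)\ge1-e^{-cu^2}-Cm^{-D}.
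\]
\item For all $m,T\ge1$ and $C\sqrt{\log(2+m/T)}\le u\le cT$,
\[
\PP\Big(\sup_{|X|\le2-\alpha}\mathcal E_L(T,X)\le\frac uT\Big)\ge1-e^{-cu^2}-Cm^{-D}.
\]
\item If $T=T(m)\to\infty$, then with probability tending to one,
\[
\sup_{|X|\le2-\alpha}\mathcal E_L(T,X)\ge c\min\Big\{1,\frac{\sqrt{\log(2+m/T)}}T\Big\}.
\]
\end{enumerate}
Consequently, as $m\to\infty$, we have $\mathcal E_L(T,X)\to0$ in probability for every $L$ if and only if $T\to\infty$. The same holds for $\sup_{|X|\le2-\alpha}\mathcal E_L(T,X)$ if and only if $T/\sqrt{\log m}\to\infty$.
\end{theorem}

\begin{remark}
By part (2), for large $m$ and every $T\ge C'\sqrt{\log m}$, the uniform error is $O(\sqrt{\log m}/T)$ with probability at least $1-m^{-25}$. In \cite{Him26} the kernel is centered and scaled with $m$ in place of $n$. For $T\le m$ this moves the parameter of the limit by $O(T/m)$, and our bound becomes $O(\sqrt{\log m}/T+T/m)$. This is $o(T^{-1/2})$ throughout the range of \cite[Theorem 1.8]{Him26}. Our lower bounds cannot be removed by a change of gauge (Remark \ref{r:gauge}).
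\end{remark}

Finally, we obtain a conditional form of the fixed-energy universality in \cite[Theorem 1.11]{Him26}, without a rate.

\begin{theorem}\label{t:quenched}
For each $n$ let $H^{(n)}$ be an $n\times n$ Wigner matrix, let $1\le T(n)\le n$, and let $\mathcal F_n$ be generated by the upper left corner of size $n-T(n)$. Fix $X\in(-2,2)$, and let $\xi_n$ be the image of the spectrum of $H^{(n)}$ under $y\mapsto\rho_{sc}(X)\sqrt n\,(y-X\sqrt n)$. The conditional law of $\xi_n$ given $\mathcal F_n$ converges in probability to the law of the sine process if and only if $T(n)\to\infty$.
\end{theorem}

\subsection{Organization}
Section \ref{s:prelim} studies the critical point of $S$. In Section \ref{s:conv} we construct the contours and prove Theorem \ref{t:main}. Theorems \ref{t:iff}, \ref{t:wigner} and \ref{t:quenched} are proved in Sections \ref{s:iff}, \ref{s:wigner} and \ref{s:quenched}. Appendix \ref{s:app} proves a standard resolvent bound. The constants $c,C$ may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.

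\section{Preliminaries}\label{s:prelim}

\subsection{Pick Functions and Critical Points}
A Pick function is a holomorphic map $Q:\HH\to\HH$. The function $g$ is an example. The Schwarz--Pick lemma and integration along a hyperbolic geodesic give
\begin{equation}\label{e:pick}
|Q'(z)|\le\frac{\Im Q(z)}{\Im z}\le\frac{|Q(z)|}{\Im z},\qquad\frac{|Q(z)|}{|Q(w)|}\le\frac{|z-\bar w|^2}{\Im z\,\Im w}\qquad(z,w\in\HH).
\end{equation}
In particular $y|Q(x+iy)|$ is nondecreasing and $|Q(x+iy)|/y$ is nonincreasing in $y$. We also note that, for every $r>0$,
\begin{equation}\label{e:convex}
\Re S(E+re^{i\phi})\text{ is a strictly convex function of }\cos\phi .
\end{equation}
Indeed, on this circle each $|z-\lambda_j|^2$ is affine in $\cos\phi$, and $\Re z^2$ is a strictly convex quadratic in $\cos\phi$.

\begin{lemma}\label{l:factor}
Suppose that $S'(z_0)=0$, and that either $z_0\in\HH$, or $z_0\in\R\setminus\{E\}$ and $S''(z_0)\le0$. Then
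\begin{equation}\label{e:factor}
S'(z)=\frac{(z-z_0)(z-\bar z_0)}{(z-E)^2}\,Q(z),\qquad\Im Q(z)>\sum_{r=1}^m\frac{(\lambda_r-E)^2}{|\lambda_r-z_0|^2}\,\frac{\Im z}{|\lambda_r-z|^2}\quad(z\in\HH).
\end{equation}
Thus $Q$ is a Pick function, and $S'$ has at most one zero in $\HH$, counted with multiplicity. If $f(E)\ne0$, then a point $z_0$ of one of these two kinds exists.
\end{lemma}

\begin{proof}
The function $Q$ defined by \eqref{e:factor} is real and rational, with $Q(z)=z+O(1)$ at infinity. Its finite poles are real and simple. Each $\lambda_r$ contributes the residue $-(\lambda_r-E)^2/|\lambda_r-z_0|^2$, and a real $z_0$ contributes $(z_0-E)^2S''(z_0)\le0$. The partial fraction expansion gives the inequality.

For existence, let $\psi(r)=\min_\phi\Re S(E+re^{i\phi})$. Taking $\phi=\pi/2$ shows that $\psi\to-\infty$ as $r\to0$ and as $r\to\infty$, so $\psi$ has a maximum at some $r_0$. By \eqref{e:convex} the minimizing $\phi\in[0,\pi]$ is unique, and hence continuous in $r$. Therefore $\psi$ is differentiable, and $\psi'$ equals $\partial_r\Re S$ at the minimizer. At the minimizer $z_0$ for $r=r_0$ both partial derivatives of $\Re S$ vanish, so $S'(z_0)=0$. If $z_0$ is real, then $-r_0^2S''(z_0)=\partial_\phi^2\Re S\ge0$.
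\end{proof}

Given such a $z_0$, the substitution $z\mapsto E+|z_0-E|z$ leads to \emph{normalized coordinates}, in which $E=0$ and $z_0=e^{i\theta}$. It replaces $-z^2/2$ in $f$ by another real quadratic with negative leading coefficient. It preserves $\Lambda$, \eqref{e:convex} and \eqref{e:factor}, and it multiplies both sides of \eqref{e:main} by the same factor. We write $\sigma=\sin\theta$. If $\sigma>0$, then $a=g(z_0)$, and \eqref{e:pick} gives $|g'(z_0)|\le T$. Hence
\begin{equation}\label{e:norm}
|a|=T,\qquad\Im a=T\sigma,\qquad\Lambda=2\sigma^3|Q(z_0)|\le2T\sigma^2=2\,\Im z_0\,\Im g(z_0).
\end{equation}
By \eqref{e:pick} and \eqref{e:factor},
\begin{equation}\label{e:local}
|S'(z)|\asymp\Lambda\sigma^{-2}|z-z_0|\qquad\text{for }|z-z_0|\le\sigma/2 .
\end{equation}
Cauchy's estimate then gives $|S^{(k)}(z)|\le C_k\Lambda\sigma^{-k}$ for $k\ge1$ and $|z-z_0|\le\sigma/4$.

\subsection{Stability of the Critical Point}
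\begin{lemma}\label{l:stable}
For every $L$ there is $C$ such that the following holds. If $\Lambda=\Lambda(T,E)\ge C$, $|\tilde T-T|\le L$ and $|\tilde E-E|\le L/\Im a$, then $\tilde S=S_{\tilde T,\tilde E}$ has a critical point $\tilde z_0\in\HH$, and
\[
\frac{|\tilde z_0-z_0|}{\Im z_0}+\frac{|a(\tilde T,\tilde E)-a|}{\Im a}+\bigg|\frac{\tilde S''(\tilde z_0)}{S''(z_0)}-1\bigg|\le\frac C\Lambda .
\]
\end{lemma}

\begin{proof}
In normalized coordinates $|\tilde E|\le L/(T\sigma)\le1/4$ by \eqref{e:norm}. On the disc $|z-z_0|\le\sigma/2$ we have $\tilde S'-S'=\tilde T/(z-\tilde E)-T/z=O(1/\sigma)$. By \eqref{e:local} and Rouch\'e's theorem, $\tilde S'$ has a zero $\tilde z_0=z_0+O(\sigma/\Lambda)$. It follows that $a(\tilde T,\tilde E)-a=O(1/\sigma+T\sigma/\Lambda)$, and $1/\sigma\le2T\sigma/\Lambda$ by \eqref{e:norm}. Finally, Cauchy's estimate gives $\tilde S''(\tilde z_0)-S''(z_0)=O(\sigma^{-2})$, while $|S''(z_0)|=\Lambda\sigma^{-2}$.
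\end{proof}

\section{Convergence to the Extended Semi-Discrete Sine Kernel}\label{s:conv}

\subsection{Contour Configuration}
Let $z_0=e^{i\theta}$ be as in Lemma \ref{l:factor}, in normalized coordinates. We allow $\sigma=0$, which is needed in Section \ref{s:iff}. Define
\[
\varrho(z)=\min\{1,|z-z_0|\},\qquad\mu(\varrho)=\varrho^2(\sigma+\varrho)\,|Q(z_0+i\varrho)|,\qquad\mu(0)=0 .
\]
By the monotonicity noted after \eqref{e:pick}, $\mu(\varrho)/\varrho^2$ is nondecreasing and $\mu(\varrho)/\varrho^4$ is nonincreasing. If $\sigma>0$, then also
\begin{equation}\label{e:mu}
\mu(\varrho)\ge\frac{\Lambda\varrho^2}{2\sigma^2},\qquad\mu(\sigma)\le2\Lambda .
\end{equation}

\begin{lemma}\label{l:contours}
Let $0\le\theta\le\pi/2$. There are absolute constants $c,C$ such that, for every $0<\epsilon_0<c$, there are paths $\mathcal C_z,\mathcal C_w$ through $z_0$, smooth at $z_0$ if $\theta>0$, with the following properties.
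\begin{enumerate}
\item The path $\mathcal C_z$ runs from $0$ to $\infty$. Along it $|z|$ increases, $|dz|\le C\,d|z|$, $\Im z\ge c|z|(\sigma+\varrho(z))$ and $\arg z\le5\pi/8$. For large $|z|$ also $\arg z\ge3\pi/8$.
\item $\mathcal C_w=\{R(\phi)e^{i\phi}:0\le\phi\le\pi\}$, where $R(\theta)=1$ and $|R'|\le C\epsilon_0$.
\item For $z\in\mathcal C_z$ and $w\in\mathcal C_w$,
\[
\Re\big(S(z)-S(z_0)\big)\le-c\epsilon_0\,\mu(\varrho(z)),\qquad\Re\big(S(w)-S(z_0)\big)\ge c\epsilon_0\,\mu(\varrho(w)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first find two curves, depending only on $\theta$, along which $\Re S$ is monotone on each side of $z_0$. Then we push them along the gradient of $\Re S$.

\emph{Step 1.} By \eqref{e:factor}, $S'=\Phi'Q$ with $\Phi(z)=z-z^{-1}-2\cos\theta\log z$. For $z=re^{i\phi}$,
\[
\Re\Phi=(r-r^{-1})\cos\phi-2\cos\theta\log r,\qquad\Im\Phi=(r+r^{-1})\sin\phi-2\phi\cos\theta .
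\]
So $\Re\Phi$ vanishes on the upper unit semicircle and on the curve $\gamma(r)=re^{i\phi(r)}$ defined by
\[
\cos\phi(r)=k(r)\cos\theta,\qquad k(r)=\frac{2\log r}{r-r^{-1}}\in(0,1],\qquad\phi(r)\in[\theta,\pi/2].
\]
Along both curves, $d\,\Re S=-\Im Q\;d\,\Im\Phi$. On the semicircle $\Im\Phi$ decreases away from $z_0$. On each half of $\gamma$ it is monotone, since $\Phi'\neq0$, and it tends to $+\infty$. Hence
\begin{equation}\label{e:weak}
\Re S(\gamma(r))\le\Re S(z_0)\le\Re S(e^{i\phi})\qquad\text{for all }r,\phi .
\end{equation}
We have $1-k^2\ge c\min\{1,|r-1|^2\}$, $r|k'|\le C\min\{1,|r-1|\}$ and $\sin^2\phi(r)\ge\max\{\sigma^2,1-k^2\}$. Therefore $|\gamma'|\le C$, and
\begin{equation}\label{e:height}
\Im z\ge c|z|(\sigma+\varrho(z))\qquad\text{on }\mathcal A:=\gamma\cup\{e^{i\phi}:\theta/2\le\phi\le3\pi/4\}.
\end{equation}

\emph{Step 2.} Set $v(z_0)=0$, and for $z\in\mathcal A\setminus\{z_0\}$ let
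\[
\ell(z)=\frac{|z|\,|z-z_0|}{1+|z|}\asymp|z|\varrho(z),\qquad v(z)=\ell(z)\,\frac{\overline{S'(z)}}{|S'(z)|}.
\]
We have $\ell(z)\le C\min\{|z|,|z-z_0|,\Im z\}$. So \eqref{e:pick} and \eqref{e:factor} give $|S''/S'|\le C/\ell(z)$ on the disc of radius $c\ell(z)$ around $z$. It follows that $v$ is $C$-Lipschitz along both curves, and that
\begin{equation}\label{e:push}
S(z\pm\epsilon_0v(z))-S(z)=\pm\epsilon_0\,\ell(z)|S'(z)|\,(1+O(\epsilon_0)).
\end{equation}
If $\theta>0$, then near $z_0$ the field $v$ is $\overline{z-z_0}$ times a smooth function.

To bound $\ell|S'|$ from below, let $\varrho=\varrho(z)$ and $z_1=z_0+i\varrho$. Then $|z-\bar z_1|\le2|z-\bar z_0|\le C(1+|z|)(\sigma+\varrho)$. By \eqref{e:pick} and \eqref{e:height},
\[
\ell(z)|S'(z)|\ge\frac{|z-z_0|^2|z-\bar z_0|}{|z|(1+|z|)}\cdot\frac{(\sigma+\varrho)\,\Im z}{|z-\bar z_1|^2}\,|Q(z_1)|\ge c\,\frac{|z-z_0|^2}{(1+|z|)^2}(\sigma+\varrho)|Q(z_1)|\ge c\mu(\varrho).
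\]

Let $\mathcal C_z$ be the image of $\gamma$ under $z\mapsto z-\epsilon_0v(z)$. Let the middle part of $\mathcal C_w$ be the image of the arc in $\mathcal A$ under $w\mapsto w+\epsilon_0v(w)$. These maps change tangent vectors, $|z|$, $\Im z$ and $\varrho(z)$ by a relative amount $O(\epsilon_0)$. This gives (1) and (2) on these paths. Property (3) follows from \eqref{e:weak}, \eqref{e:push} and the last display.

\emph{Step 3.} Join the two ends of the middle part to the positive and negative real axes, respectively, by arcs of circles centered at $0$. If $\theta=0$, only the second arc is needed. Let $w_1$ be an end to which an arc is attached. Its argument lies outside $[\theta,\pi/2]$. The point $\gamma(|w_1|)$ has argument in $[\theta,\pi/2]$ and satisfies $\Re S(\gamma(|w_1|))\le\Re S(w_1)$. By \eqref{e:convex}, $\Re S\ge\Re S(w_1)$ on the attached arc. Since $\varrho\le C\varrho(w_1)$ there, (3) holds on this arc too.
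\end{proof}

From now on $\epsilon_0$ is a sufficiently small absolute constant. Properties (1) and (2) give $\big||z|-1\big|\ge c|z-z_0|$ and $\big||w|-1\big|\le C\epsilon_0|w-z_0|$. Together with $|z-w|\ge|w-z_0|-|z-z_0|$, this yields
\begin{equation}\label{e:sep}
|z-\bar w|\ge|z-w|\ge c\,(|z-z_0|+|w-z_0|)\qquad(z\in\mathcal C_z,\ w\in\mathcal C_w).
\end{equation}
If $\theta>\pi/2$, we apply the lemma to the reflected configuration and reflect the paths back.

\subsection{Proof of Theorem \ref{t:main}}
Constants may depend on $L$, and $\Lambda$ is large. Write $t_i=T+n_i$, $y_i=E+x_i$ and $j=t_1-t_2$. By Lemma \ref{l:stable}, replacing $(T,E)$ by $(t_2-\frac12,y_2)$ changes $a$ by $O(\Im a/\Lambda)$ and $\Lambda$ by $O(1)$. The resulting change in $\Ks_a$ is within the error allowed in \eqref{e:main}. So in Steps 1--3 we take $T=t_2-\frac12$ and $E=y_2$, and we use normalized coordinates. Then $y_2=0$, and $x:=y_1$ satisfies $|x|\le C/(T\sigma)$.

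\emph{Step 1: deformation.} The equation $\Im S'(z_0)=0$ gives $T>\sum_r|z_0-\lambda_r|^{-2}$. So at most $t_2-1$ of the $\lambda_r$ vanish, and $z^{t_2-1}/f(z)$ is regular at $0$. Since $1/f$ has Gaussian decay in the sectors $|\arg z\mp\pi/2|\le\pi/8$, we may deform $\Gamma$ to $\mathcal C_z\cup\overline{\mathcal C_z}$, indented to the right of $0$ if $x=0$. Next we expand the $w$ contour to $\mathcal C_w\cup\overline{\mathcal C_w}$. This picks up the residue at $w=z$ for those $z$ that lie inside it. We obtain
\begin{equation}\label{e:split}
(-1)^jK=\frac{t_1!}{(t_2-1)!}(I_0+I_1),\qquad I_0=\frac1{2\pi i}\int_{\bar z_0}^{z_0}\frac{z^{t_2-1}\,dz}{(z-x)^{t_1+1}},
\end{equation}
where the path in $I_0$ passes to the right of $x$ if $x\le0$ and to the left otherwise, and
\[
I_1=\frac1{(2\pi i)^2}\iint A(z,w)\frac{e^{S(z)-S(w)}}{z-w}\,dw\,dz,\qquad A(z,w)=z^{-1/2}w^{-j-3/2}\Big(1-\frac xw\Big)^{-t_1-1}.
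\]
All powers are principal branches. The integrand of $I_1$ is regular at $z=0$, so there we drop the indentation.

\emph{Step 2: the single integral.} The substitution $u=-T/z$ gives
\[
(-1)^j\Ks_a(n_1,x;n_2,0)=\frac{T^{j+1}}{2\pi i}\int_{\bar z_0}^{z_0}z^{-j-2}e^{Tx/z}\,dz,
\]
where the path passes to the right of $0$ if $x\le0$ and to the left otherwise. Including their prefactors, this integrand and the integrand of $I_0$ have the same residue at their singular points, namely $\mathbf 1_{j<0}\,x^{-j-1}/(-j-1)!$. To estimate the difference, we may therefore take both integrals along the shorter arc of the unit circle, whose length is at most $\pi\sigma$. On this arc the ratio of the integrands is $1+O(T^{-1}+|x|+Tx^2)=1+O(1/\Lambda)$ by \eqref{e:norm}, and $|e^{Tx/z}|\asymp e^{-x\Re a}$. So the difference is $O(T^{j+1}\sigma e^{-x\Re a}/\Lambda)$, which is the error allowed in \eqref{e:main}.

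\emph{Step 3: the double integral.} By conjugation symmetry, $I_1=-(2\pi^2)^{-1}\Re(I_++I_-)$. Here $I_+$ and $I_-$ are the integrals over $\mathcal C_z\times\mathcal C_w$ and $\mathcal C_z\times\overline{\mathcal C_w}$, without the factor $(2\pi i)^{-2}$. Lemma \ref{l:contours} and \eqref{e:mu} give
\begin{equation}\label{e:decay}
\Re\big(S(z)-S(z_0)\big)\le-c\Lambda\varrho(z)^2/\sigma^2,\qquad\Re\big(S(w)-S(z_0)\big)\ge c\Lambda|w-z_0|^2/\sigma^2 .
\end{equation}

We first straighten the paths in the disc $B$ of radius $\kappa\sigma$ around $z_0$, where $\kappa$ is a small absolute constant. Within distance $C\kappa\sigma$ of $z_0$ we have $S(z)-S(z_0)=\frac12S''(z_0)(z-z_0)^2(1+O(\kappa))$. There, \eqref{e:decay} confines $\mathcal C_z$ to a double sector of half-opening $\pi/4-c$ around the line of steepest descent, and $\mathcal C_w$ to the perpendicular double sector. Each path is smooth at $z_0$, so it passes from one half of its sector to the other. Between its first and last visits to $B$, we replace each path by the diameter along the axis of its sector and two arcs of $\partial B$ inside the sector. This preserves \eqref{e:sep} and \eqref{e:decay}, up to constants.

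Let $A_0=A(z_0,z_0)$, so that $|A_0|\asymp e^{-x\Re a}$. The logarithmic derivatives of $A$ are $O(1/\sigma)$ for $|z|,|w|\ge1/2$. Thus on the paths $|A(z,w)|=|A(z,\bar w)|\le|A_0||z|^{-1/2}e^{C|w-z_0|/\sigma}$. If $z$ or $w$ is not on its diameter, then $|z-w|\ge c(\sigma+|z-z_0|)$. By \eqref{e:decay}, these parts contribute $O(|A_0|\sigma e^{-c\Lambda})$ to $I_\pm$. The factor $|z|^{-1/2}$ makes the $z$ integral converge at both $0$ and $\infty$; this is the reason for the half-integer $T$.

On the diameters write $z=z_0+\tau u$ and $w=z_0+i\tau v$, where $\tau^2=-1/S''(z_0)$, $|\tau|=\sigma\Lambda^{-1/2}$ and $|u|,|v|\le\kappa\sqrt\Lambda$. Let $\alpha_1,\alpha_2$ be the logarithmic derivatives of $A$ at $(z_0,z_0)$. Then
\[
Ae^{S(z)-S(w)}=A_0e^{-\frac{u^2+v^2}2}\Big(1+\tau(\alpha_1u+i\alpha_2v)+\tfrac16S'''(z_0)\tau^3\big(u^3-(iv)^3\big)\Big)+O\Big(\frac{|A_0|}\Lambda e^{-\frac{u^2+v^2}4}\Big),
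\]
and $dz\,dw/(z-w)=i\tau\,du\,dv/(u-iv)$. The constant term integrates to zero by oddness. The cubic term gives $u^2+iuv-v^2$, which also integrates to zero. The Gaussian integrals of $u/(u-iv)$ and $iv/(u-iv)$ over $\R^2$ are $\pi$ and $-\pi$. In $I_-$ there is no singularity, and the leading term of Laplace's method suffices. We find
\begin{equation}\label{e:Ipm}
I_+=-\frac{i\pi A_0(\alpha_1-\alpha_2)}{S''(z_0)}+O\Big(\frac{|A_0|\sigma}{\Lambda^{3/2}}\Big),\qquad I_-=\frac{\pi\sigma}\Lambda A(z_0,\bar z_0)e^{2i\Im S(z_0)}+O\Big(\frac{|A_0|\sigma}{\Lambda^{3/2}}\Big).
\end{equation}
Both are $O(|A_0|\sigma/\Lambda)$. Since $t_1!/(t_2-1)!\asymp T^{j+1}$, this proves \eqref{e:main}.

\emph{Step 4: the density.} Take $t_1=t_2=t$ and $y_1=y_2=y$ above. Then $I_0=\sigma/\pi$, $A_0(\alpha_1-\alpha_2)=z_0^{-3}$ and $A(z_0,\bar z_0)=z_0$. By \eqref{e:split} and \eqref{e:Ipm},
\[
K=\frac t\pi\bigg(\sigma-\frac12\Im\frac1{z_0^3S''(z_0)}-\frac\sigma{2\Lambda}\cos\big(2\Im S(z_0)+\theta\big)+O(\sigma\Lambda^{-3/2})\bigg).
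\]
The critical point $z_1$ of $S_{t,0}=S+\frac12\log z$ satisfies $z_1-z_0=-(1+O(1/\Lambda))/(2z_0S''(z_0))$. Hence the first two terms in the bracket add up to $\Im(-1/z_1)+O(\sigma\Lambda^{-2})$, and the argument of the cosine is $2\Im S_{t,0}(z_1)+O(1/\Lambda)$. Returning to the original coordinates and the original integer $T$, we have shown that
\begin{equation}\label{e:diag}
K(T,y;T,y)=\frac{\Im a(T,y)}\pi\bigg(1-\frac{\cos\varphi(y)}{2\Lambda}+O(\Lambda^{-3/2})\bigg)\qquad\text{for }|y-E|\le\frac L{\Im a},
\end{equation}
where $\varphi(y)$ is twice the imaginary part of $S_{T,y}$ at its critical point. Differentiating the critical point equation gives
\[
\varphi'(y)=2\Im a(T,y),\qquad\partial_ya=-\frac{a^2}T-\frac{a^4}{T^2S''(z_0)},
\]
with the right sides evaluated at $(T,y)$. By \eqref{e:norm}, both terms of $\partial_ya$ are $O((\Im a)^2/\Lambda)$. By Lemma \ref{l:stable}, each varies by a factor $1+O(1/\Lambda)$ over the window. So at $y=E+x/\Im a$ we have $\varphi(y)=\varphi(E)+2x+O(1/\Lambda)$ and $\Im a(T,y)/\Im a=1+\beta x/(2\Lambda)+O(\Lambda^{-2})$, with $|\beta|\le C$. Inserting this into \eqref{e:diag} gives \eqref{e:density}.\qed

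\section{Proof of Theorem \ref{t:iff}}\label{s:iff}
In this section the $\lambda_r$ are distinct, and $\mathcal N(E)$ is the number of points of level $T$ in $(-\infty,E)$. The main step is to show that $\mathcal N(E)$ has bounded variance when $\Lambda(T,E)$ is bounded.

\subsection{An Integral Expression for the Variance}
\begin{lemma}\label{l:var}
Suppose $f(E)\ne0$, and translate so that $E=0$. Let $\Gamma$ be an upward vertical line just to the right of $0$, and let $\nu(dz)=e^{S(z)}dz/(2\pi i)$. Then
\[
\Var\mathcal N(0)=\int_\Gamma U(z,z)\,\nu(dz)-\iint_{\Gamma^2}U(z,z')^2\,\nu(dz)\nu(dz'),\qquad U(z,z')=\oint\frac{dw}{2\pi i}\,\frac{e^{-S(w)}}{(z-w)(z'-w)},
\]
where $w$ runs over a small circle around $0$.
\end{lemma}

\begin{proof}
By \eqref{e:kernel}, the kernel of level $T$ is
\[
K(y_1,y_2)=u^{(T)}(y_1),\qquad u(y)=\frac{f(y)}{2\pi i}\int_{b+i\R}\frac{(z-y_2)^{T-1}}{(T-1)!\,f(z)}\,\frac{dz}{z-y}.
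\]
Moving $b$ across $y_1$ changes $u$ near $y_1$ by a polynomial of degree $T-1$. So $b$ can be any point other than $y_1$ in the component of $\R\setminus\{\lambda_r\}$ that contains $y_2$. Moving $b$ across $\lambda_r$ changes $K$ by a multiple of $(y_2-\lambda_r)^{T-1}$. Hence $K(y_1,\cdot)$ lies in the space $\mathcal S$ spanned by the polynomials of degree less than $T$ and the functions $(y-\lambda_r)^{T-1}\mathbf 1_{y>\lambda_r}$.

For $y_2\notin\{\lambda_r\}$ take $b=y_2$. By the jump formula for Cauchy integrals, $u(y)+\mathbf 1_{y>y_2}(y-y_2)^{T-1}/(T-1)!$ is smooth. So $u^{(T)}=K(\cdot,y_2)-\delta_{y_2}$ as a distribution. For $\phi\in\mathcal S$, the distribution $\phi^{(T)}$ is a combination of the $\delta_{\lambda_r}$, while $u(\lambda_r)=0$ and $u$ decays rapidly. Integration by parts gives $\int_\R\phi(y)K(y,y_2)\,dy=\phi(y_2)$.

Define $\mathcal P\phi=\int_{-\infty}^0\phi(y)K(y,\cdot)\,dy$ on $\mathcal S$. Since the process is determinantal, $\Var\mathcal N(0)=\Tr(\mathcal P-\mathcal P^2)$. By the last identity, $\mathcal P$ acts as multiplication by $\mathbf 1_{(-\infty,0)}$ on the functions in $\mathcal S$ that vanish near $0$. This subspace is invariant, and $\mathcal P=\mathcal P^2$ on it. So we may compute the trace on the quotient, which is the space of germs at $0$.

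The quotient has the basis $p_k(y)=(-y)^{T-1-k}/(T-1-k)!$, $0\le k<T$. For $y_2$ near $0$ take $b+i\R=\Gamma$. Integration by parts gives $\mathcal Pp_k(y_2)=u^{(k)}(0)$. Since $(z-y_2)^{T-1}/(T-1)!=\sum_lp_l(y_2)z^l/l!$, we get
\[
\mathcal Pp_k=\sum_{l<T}\frac{k!}{l!}J_{kl}\,p_l,\qquad J_{kl}=\frac1{(2\pi i)^2}\int_\Gamma dz\oint dw\,\frac{z^l}{w^{k+1}}\,\frac{f(w)}{f(z)}\,\frac1{z-w}.
\]
Thus $\Var\mathcal N(0)=\Tr J-\Tr J^2$. We sum over the indices using $\sum_{k<T}z^kw^{-k-1}=((z/w)^T-1)/(z-w)$. The term $-1$ produces no pole at $w=0$ and drops out, which leaves the stated formula.
\end{proof}

\subsection{Bounding the Variance}
\begin{proposition}\label{p:var}
For every $M\ge1$ there is $C_M$ such that $\Var\mathcal N(E)\le C_M$ whenever $\Lambda(T,E)\le M$ and $f(E)\neq0$.
\end{proposition}

\begin{proof}
Take $z_0$ from Lemma \ref{l:factor}, possibly real, and pass to normalized coordinates. This preserves the formula of Lemma \ref{l:var}. By the reflection symmetry of the process we may assume $\theta\le\pi/2$. Let $\delta$ be the largest number in $(0,1]$ with $\mu(\delta)\le2M$. By \eqref{e:mu} and the monotonicity of $\mu(\varrho)/\varrho^2$,
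\begin{equation}\label{e:delta}
\delta\ge\sigma,\qquad|Q(z_0+i\delta)|\le2M\delta^{-3},\qquad\mu(\varrho)\ge(\varrho/\delta)^2-1\quad(0\le\varrho\le1).
\end{equation}

\emph{Step 1: opening a gap.} By \eqref{e:factor}, each $\lambda_r\in[1-\delta/2,1+\delta/2]$ contributes at least $c\delta^{-3}$ to $\Im Q(z_0+i\delta)$. So there are at most $CM$ such points. Move them to new, distinct positions in $(1+\delta/2,1+\delta)$, and call the new action $\tilde S$. This perturbs the matrix of level $T$ by a matrix of rank at most $CM$, so it changes $\mathcal N$ by at most $CM$. It therefore suffices to bound the variance for the new configuration. We note that
\begin{equation}\label{e:moved}
|\Re\tilde S(z)-\Re S(z)|\le C_M\qquad\text{if }\operatorname{dist}\big(z,[1-\delta/2,1+\delta]\big)\ge c\delta .
\end{equation}

\emph{Step 2: disjoint contours.} Take the paths of Lemma \ref{l:contours} for $S$. Delete the part of $\mathcal C_z$ with $\big||z|-1\big|<\delta/8$, and join the two loose ends to the positive axis by arcs centered at $0$. Together with the complex conjugates, this gives a loop $\Gamma_{\rm in}$ through $0$, oriented clockwise, and an unbounded contour $\Gamma_{\rm out}$, oriented upwards. They lie inside and outside $\mathcal W=\mathcal C_w\cup\overline{\mathcal C_w}$, respectively. We claim that, for $z\in\Gamma_{\rm in}\cup\Gamma_{\rm out}$ and $w\in\mathcal W$,
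\begin{equation}\label{e:three}
|z-w|\ge c(\delta+|z-1|),\qquad|e^{\tilde S(z)-S(z_0)}|\le C_M,\qquad|e^{S(z_0)-\tilde S(w)}|\le C_Me^{-c|w-1|^2/\delta^2}.
\end{equation}
The first bound is proved like \eqref{e:sep}, since $|z_0-1|\le C\delta$ and $|z-z_0|\le C\delta$ on the new arcs. For the other two it suffices to consider the upper half-plane. Let
\[
\mathcal B=\big\{re^{i\phi}:|r-1|\le\delta/8,\ 0\le\phi\le\min\{C_1\delta,3\pi/4\}\big\},
\]
where the absolute constant $C_1$ is so large that $\mathcal B$ contains the new arcs. Since $\epsilon_0$ is small, $\mathcal B$ also contains the part of $\mathcal C_w$ in this range of angles. Outside $\mathcal B$, the bounds follow from Lemma \ref{l:contours}, \eqref{e:delta} and \eqref{e:moved}.

For $|z-1|\le C\delta$ and $|z|\ge1/2$, we get $|S'(z)|\le CM/|\Im z|$ from \eqref{e:pick}, \eqref{e:factor} and \eqref{e:delta}. The same bound then holds for $\tilde S'$. Now $\tilde S'$ is holomorphic on the closed disc $|z-1|\le\delta/2$, on whose boundary $|(z-1)^2-\delta^2/4|=\delta|\Im z|$. The maximum principle for $((z-1)^2-\delta^2/4)\tilde S'(z)$ gives $|\tilde S'|\le CM/\delta$ for $|z-1|\le\delta/4$. On the rest of $\mathcal B$ we have $\Im z\ge c\delta$, so this bound holds on all of $\mathcal B$. Hence $\Re\tilde S$ varies by at most $CM$ over $\mathcal B$. This set contains a point of $\mathcal C_z$ and a point of $\mathcal C_w$ at which \eqref{e:moved} applies. By Lemma \ref{l:contours}(3), $|\Re\tilde S-\Re S(z_0)|\le C_M$ on $\mathcal B$, which proves \eqref{e:three}.

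\emph{Step 3: deformation.} Apply Lemma \ref{l:var} to $\tilde S$, and write $h=e^{-\tilde S}$. Move $\Gamma$ to $\Gamma_{\rm out}$. At each zero $\lambda$ of $h$ in $(0,1)$, this adds to $\nu$ an atom of mass $-1/h'(\lambda)$. Define $V$ like $U$, with $\mathcal W$ as the $w$ contour. Since $h(\lambda)=0$, we have $U=V$ at all pairs of points in the new support of $\nu$, except that $U(\lambda,\lambda)=V(\lambda,\lambda)-h'(\lambda)$.

Therefore, when we replace $U$ by $V$, each atom adds $1$ to the single integral in Lemma \ref{l:var}, and it adds $1+2\nu(\{\lambda\})V(\lambda,\lambda)$ to the double integral. The ones cancel. Writing the sums over atoms as integrals over $\Gamma_{\rm in}$, we find that the variance equals
\[
\bigg(\int_{\Gamma_{\rm out}}-\int_{\Gamma_{\rm in}}\bigg)V(z,z)\,\nu(dz)-\iint_{(\Gamma_{\rm in}\cup\Gamma_{\rm out})^2}V(z,z')^2\,\nu(dz)\nu(dz').
\]
By \eqref{e:three}, $|e^{S(z_0)}V(z,z')|\le C_M\delta(\delta+|z-1|)^{-1}(\delta+|z'-1|)^{-1}$. The integral of $\delta(\delta+|z-1|)^{-2}|dz|$ over $\Gamma_{\rm in}\cup\Gamma_{\rm out}$ is bounded, so every term is at most $C_M$.
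\end{proof}

\subsection{Conclusion of the Argument}
If $\Lambda(T_k,E_k)\to\infty$, then \eqref{e:main} shows that the rescaled kernel of level $T_k$ converges locally uniformly to the sine kernel, up to a gauge. This implies convergence in law.

Conversely, assume (1), and suppose that $\Lambda(T_k,E_k)<M$ along a subsequence. We may take $M$ as large as we like. We claim that, for every $R$ and all large $k$ in the subsequence,
\begin{equation}\label{e:window}
\Lambda(T_k,E)<M\qquad\text{for all }|E-E_k|\le R/\rho_k .
\end{equation}

For fixed $k$, the function $E\mapsto\Lambda(T_k,E)$ is continuous wherever it is positive, since $z_0$ is a simple zero. The set $\{\Lambda\ge M\}$ is closed. Indeed, $\Im S'(z_0)=0$ gives $|z_0-E|^2\le T_k$, and $z_0$ cannot approach $\R$ because $\Lambda\le2\Im z_0\,\Im g(z_0)\le2+o(1)$ as $\Im z_0\to0$. So if \eqref{e:window} fails infinitely often, there are $E_k'$ in these windows with $\Lambda(T_k,E_k')=M$.

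Let $b_k=\Im a(T_k,E_k')$. Pass to a subsequence on which $\rho_k(E_k'-E_k)$ converges and $b_k/\rho_k\to b\in[0,\infty]$. If $b=0$, then by \eqref{e:density} the expected number of points within $1/\rho_k$ of $E_k'$ tends to zero, contradicting (1). If $b>0$, then the image of level $T_k$ under $y\mapsto b_k(y-E_k')$ converges to a dilated sine process or to the empty process. Its number of points in $[-1,1]$ has bounded second moment by \eqref{e:main}. So its intensity on $(-1,1)$ converges weakly to a constant. For large $M$ this contradicts \eqref{e:density}, because the distance in $L^\infty(-1,1)$ from $\cos(2x+\varphi)$ to the affine functions is bounded below uniformly in $\varphi$. This proves \eqref{e:window}.

Now fix $R$, and choose $E_k^\pm$ outside the starting configuration with $\rho_k(E_k^\pm-E_k)\to\pm R$. By \eqref{e:window} and Proposition \ref{p:var}, $\Var(\mathcal N(E_k^+)-\mathcal N(E_k^-))\le4C_M$ for large $k$. By Fatou's lemma, the number of points of the sine process in $[-R,R]$ has variance at most $4C_M$ for every $R$. This is false, since that variance is asymptotic to $\pi^{-2}\log R$ (see \cite{CL95}).\qed

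\section{Wigner Initial Data}\label{s:wigner}
In this section we prove Theorem \ref{t:wigner}. We may assume that $m$ is large. Let $H$ be the Wigner matrix divided by $\sqrt m$. For $\zeta\in\HH$ write $\eta=\Im\zeta$, $G=(H-\zeta)^{-1}$ and $s=m^{-1}\Tr G$. Let $s_{sc}\in\HH$ solve $1+\zeta s_{sc}+s_{sc}^2=0$. Define
\[
\Xi(\zeta)=m\eta\,(s-s_{sc}),\qquad Z(\zeta)=\sup_{|\zeta'-\zeta|\le\eta/2}|\Xi(\zeta')|,\qquad W(\zeta)=m\eta\,(1+\zeta s+s^2).
\]

\subsection{Reduction to the Stieltjes Transform}
The error is governed by the value of $\Xi$ at the single point
\[
\zeta_X=\sqrt{n/m}\;a_X+\sqrt{m/n}\;\overline{a_X},\qquad\Im\zeta_X=\frac{T\,\Im a_X}{\sqrt{mn}} .
\]

\begin{lemma}\label{l:reduce}
There are $c,C$, depending only on $\alpha$ and $L$, such that if $|X|\le2-\alpha$, $T\ge C$ and $Z(\zeta_X)\le cT$, then
\[
\mathcal E_L(T,X)\asymp\frac{1+|\Xi(\zeta_X)|}T .
\]
\end{lemma}

\begin{proof}
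Let $E=X\sqrt n$, $a_*=\sqrt n\,a_X$, $z_*=\sqrt m\,\zeta_X=a_*+m/a_*$ and $y_*=\Im z_*\asymp T/\sqrt n$. We have $g(\sqrt m\zeta)=\sqrt m(\zeta+s(\zeta))$. Define $g_*$ and $S_*'$ by replacing $s$ with $s_{sc}$. Then $z=g_*+m/g_*$, $g_*(z_*)=a_*$ and $z_*-E=-T/a_*$. Hence
\[
S_*'(z_*)=0,\qquad S_*''(z_*)=\frac{a_*^2(n-a_*^2)}{T(a_*^2-m)},\qquad y_*^2|S_*''(z_*)|\asymp T .
\]
On the disc $|z-z_*|\le y_*/2$ we have $|S_*'|\le CT/y_*$ and $|S'-S_*'|\le2Z(\zeta_X)/y_*$. Take $c'$ small and then $c$ much smaller. Cauchy's estimate gives $|S''(z)/S_*''(z_*)-1|\le1/4$ for $|z-z_*|\le c'y_*$. By Rouch\'e's theorem, $S'$ has a zero $z_0$ in this disc. Consequently $\Lambda\asymp T$ and
\[
\Big|\frac a{\sqrt n}-a_X\Big|\asymp\frac{|z_0-z_*|}{y_*}\asymp\frac{y_*|S'(z_*)|}T=\frac{|\Xi(\zeta_X)|}T .
\]

By \eqref{e:main}, the rescaled kernel in $\mathcal E_L$ is within $C/T$ of $\Ks_{a/\sqrt n}$. The map $b\mapsto\Ks_b$ is Lipschitz near $a_X$, uniformly on our window, and this gives the upper bound. The identities
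\begin{equation}\label{e:recover}
\pi\Ks_b(0,0;0,0)=\Im b,\qquad\pi\Ks_b(1,0;0,0)=\Re b\,\Im b
\end{equation}
give $\mathcal E_L\ge(c|\Xi(\zeta_X)|-C)/T$. The oscillating term in \eqref{e:density} gives $\mathcal E_L\ge c/T$. A convex combination of these two inequalities is the lower bound.
\end{proof}

\begin{remark}\label{r:gauge}
The function $x\mapsto\Ks_b(0,0;1,x)$ jumps by $-1$ at $0$. So $\Ks_b(1,0;0,0)$ is the jump of the two-point correlation function between adjacent levels. Thus the lower bound in Lemma \ref{l:reduce} already holds for the error in the correlation functions of orders one and two, which do not depend on the gauge.
\end{remark}

\subsection{Truncation and the Loop Equation}\label{ss:loop}
Fix a small $\delta>0$. Call an $m\times m$ Hermitian matrix \emph{truncated} if its entries on and above the diagonal are independent and centered, and
\[
\E|H_{ij}|^2=\frac1m,\qquad\E H_{ij}^2=0\ \ (i\ne j),\qquad\E|H_{ij}|^4\le\frac C{m^2},\qquad|H_{ij}|\le m^{-\delta}.
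\]
The entries need not be identically distributed.

We couple $H$ to a truncated matrix in the spirit of \cite[Lemma 7.6]{EKYY12}. Let $b=m^{1/2-2\delta}$, with $\delta$ so small that $b^{-4-\varepsilon}\le m^{-2-\delta}$. For an unnormalized entry $h$, let $\Omega$ be the union of $\{|h|>b\}$ and an independent event of probability $b^{-4-\varepsilon}$. Then $\PP(\Omega)\asymp b^{-4-\varepsilon}$ and $\E[|h|^2\mid\Omega]\le Cb^2$. On $\Omega$, replace $h$ by a variable bounded by $Cb$ that has the same conditional mean and covariance as a vector in $\R^2$. An affine image of two independent signs will do. Doing this independently for all entries gives a truncated matrix. The probability that $k$ or more entries on or above the diagonal change is at most $(Cm^{-\delta})^k$. By interlacing, each changed entry changes $\Xi$ by at most $2\pi$. Therefore:
\begin{equation}\label{e:coupling}
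\begin{gathered}
\text{the two matrices agree with probability }1-o(1),\text{ and}\\
\text{their functions }\Xi\text{ differ by at most }C_D\text{ with probability }1-O(m^{-D}).
\end{gathered}
\end{equation}

In the rest of this subsection $H$ is truncated. For a small fixed $\kappa>0$ let
\[
\mathcal D=\{\zeta:\ \eta\ge1/m,\ |\Re\zeta|\le2-\kappa+\eta/\kappa\}.
\]
We have $W=\Xi\cdot(s+\zeta+s_{sc})$ and $\Im(\zeta+s_{sc})\ge c$ on $\mathcal D$. Hence
\begin{equation}\label{e:stab}
|\Xi|\le C|W|\qquad\text{on }\mathcal D .
\end{equation}
The following bound is proved in Appendix \ref{s:app}.

\begin{lemma}\label{l:apriori}
Fix $\epsilon_1\in(0,1/2)$. For large $m$ and each $\zeta\in\HH$ with $|\Re\zeta|\le2-\kappa+\eta/\kappa$, with probability at least $1-e^{-\log^4m}$ we have $\max_{i,j}|G_{ij}|\le2\max\{1,m^{\epsilon_1}/(m\eta)\}$.
\end{lemma}

Write $\hat\eta=\min\{\eta,1\}$ and
\[
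\mathsf A=-\overline{(\zeta+2s)}\,\frac{\eta^2}m\Tr G(G^*)^2,\qquad\mathsf B=-(\zeta+2s)\,\frac{\eta^2}m\Tr G^3 .
\]
The weight $\chi$ in the next lemma is needed only for part (3) of Theorem \ref{t:wigner}.

\begin{lemma}\label{l:loop}
Let $\zeta\in\mathcal D$, and let $1\le q\le\log^2m$ and $1\le N\le m$ be integers. Let either $\chi=1$, or $\eta\le1$ and $\chi=\prod_l\vartheta(W(\zeta_l))$ with fewer than $N$ factors. Here $\vartheta:\C\to[0,1]$ has derivatives up to order four bounded by a fixed constant, and the points $\zeta_l\in\mathcal D$ satisfy $\eta/2\le\Im\zeta_l\le2\eta$ and $|\zeta_l-\zeta|\ge N^{-2}$. Then, with $W=W(\zeta)$ and $\mathcal M=1+|W|^{2q-1}+q|W|^{2q-2}$,
\[
\Big|\E\,\chi\Big(|W|^{2q}-q\,\mathsf A|W|^{2q-2}-(q-1)\,\mathsf B\,W^{q-2}\overline W^{\,q}\Big)\Big|\le CN^4\hat\eta^{\,c}\,\E\mathcal M .
\]
\end{lemma}

\begin{proof}
Let $F=\chi W^{q-1}\overline W^{\,q}$. Since $m(1+\zeta s)=\Tr HG$,
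\[
\E\,\chi|W|^{2q}=m\eta\,\E[s^2F]+\sum_{i,j}\E[H_{ij}\Psi_{ij}],\qquad\Psi_{ij}=\eta\,G_{ji}F .
\]
Let $\partial_{ji}=\partial/\partial H_{ji}$, and let $\partial^k$ stand for any derivative of order $k$ in $H_{ij},H_{ji}$. Taylor's formula in the entry $H_{ij}$ gives the cumulant expansion
\begin{equation}\label{e:cumulant}
\E[H_{ij}\Psi_{ij}]=\frac1m\E\,\partial_{ji}\Psi_{ij}+O\Big(m^{-3/2}\,\E|\partial^2\Psi_{ij}|+m^{-2}\,\E|\partial^3\Psi_{ij}|+m^{-2-\delta}\,\E\sup|\partial^4\Psi_{ij}|\Big).
\end{equation}
The error is summed over the derivatives of each order, and the supremum is over all values of $H_{ij}$ of modulus at most $m^{-\delta}$.

\emph{A priori bounds.} Let $\Theta=C$ if $\eta\ge m^{-1/2}$ and $\Theta=Cm^{\epsilon_1}$ otherwise, with $\epsilon_1$ much smaller than $\delta$. By Lemma \ref{l:apriori} and $\|G\|\le1/\eta$, we may assume that all entries of $G$ are at most $\Theta/(1+\eta)$, at $\zeta$ and at each $\zeta_l$. The exceptional event is negligible, because all integrands are at most $m^{Cq}$. By the Ward identity $GG^*=\Im G/\eta$, the entries of $\eta G^2$ obey the same bound. By the resolvent expansion, these bounds persist up to a factor of two inside the supremum in \eqref{e:cumulant}.

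We have $\partial_{ji}G_{ab}=-G_{aj}G_{ib}$ and $\partial_{ji}W=-\eta(\zeta+2s)(G^2)_{ij}$, and $|\zeta|\le C(1+\eta)$. With the Ward identity, we get for $0\le k\le4$ and $1\le k'\le4$
\begin{equation}\label{e:derivs}
|\eta\,\partial^kG_{ji}|\le\Theta^C\hat\eta,\qquad|\partial^{k'}W|\le\Theta^C,\qquad\frac1{m^2}\sum_{i,j}|\eta G_{ij}|^2\le\frac{\Theta^C\hat\eta}m,\qquad\frac1{m^2}\sum_{i,j}|\partial W|^2\le\frac{\Theta^C}{m\hat\eta}.
\end{equation}
The same holds for each $W(\zeta_l)$. Regard $F$ as a function of $W$, the $W(\zeta_l)$ and their conjugates, and let $F_k$ be the sum of the moduli of its partial derivatives of order $k$. Then $F_0+F_1\le CN\mathcal M$ and $F_2+F_3+F_4\le CN^4q^4\mathcal M$.

\emph{The main term of \eqref{e:cumulant}.} When $\partial_{ji}$ acts on $G_{ji}$, the sum over $i,j$ cancels $m\eta\,\E[s^2F]$. When it acts on $\overline W^{\,q}$ and $W^{q-1}$, it gives the terms with $\mathsf A$ and $\mathsf B$. When it acts on the $l$-th factor of $\chi$, it gives at most
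\[
\Theta^C\mathcal M\,\frac{\eta^2}m\sum_{\lambda\in\operatorname{spec}H}\frac1{|\lambda-\zeta||\lambda-\zeta_l|^2}\le\Theta^CN^2\eta\,\mathcal M,
\]
because one of $|\lambda-\zeta|$ and $|\lambda-\zeta_l|$ is at least $N^{-2}/2$.

\emph{The error terms.} By parity, each monomial of $\partial^2G_{ji}$ contains $G_{ij}$ or $G_{ji}$. So each term of $\partial^2\Psi_{ij}$ contains such an entry or a first derivative of some $W$. The terms with a second derivative of $F$ contain two such first derivatives. By \eqref{e:derivs} and the Cauchy--Schwarz inequality,
\[
m^{-3/2}\sum_{i,j}|\partial^2\Psi_{ij}|\le\Theta^C\big(\hat\eta^{1/2}(F_0+F_1)+m^{-1/2}F_2\big).
\]
In $\partial^3\Psi_{ij}$, each term with a second or third derivative of $F$ contains a first derivative of some $W$. Hence
\[
m^{-2}\sum_{i,j}|\partial^3\Psi_{ij}|\le\Theta^C\big(\hat\eta\,(F_0+F_1)+m^{-1/2}(F_2+F_3)\big).
\]
Inside the supremum, $W$ changes by at most $\Theta^Cm^{-\delta}\le1/q$, so $\mathcal M$ changes by a bounded factor. The last error in \eqref{e:cumulant} therefore sums to at most $\Theta^Cm^{-\delta}N^4q^4\,\E\mathcal M$. Finally, $\Theta^C\hat\eta^{1/2}\le C\hat\eta^{1/4}$ and $\Theta^Cq^4m^{-\delta}\le Cm^{-\delta/2}\le C\hat\eta^{\delta/2}$.
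\end{proof}

\begin{proposition}\label{p:moments}
Let $\zeta\in\mathcal D$ and $1\le p\le\min\{(m\eta)^2,\log^2m\}$. Then $\|W(\zeta)\|_{L^p}\le C\sqrt p$. If $m\eta\ge4$, then also $\|Z(\zeta)\|_{L^p}\le C\sqrt p$.
\end{proposition}

\begin{proof}
We have $|\mathsf A|+|\mathsf B|\le2|\zeta+2s|\,\Im s\le C(1+|W|/(m\eta))$. Let $1\le q\le\log^2m$ and $\omega=\|W\|_{L^{2q}}$. Lemma \ref{l:loop} with $\chi=N=1$ and H\"older's inequality give
\[
\omega^{2q}\le C\Big(1+\Big(1+\frac q{m\eta}\Big)\omega^{2q-1}+q\,\omega^{2q-2}\Big).
\]
So $\omega\le C(\sqrt q+q/(m\eta))$, which proves the first claim. Since $|s-s_{sc}|$ is subharmonic, $Z(\zeta)$ is at most a constant times the average of $|\Xi|$ over the disc of radius $3\eta/4$ around $\zeta$. This disc lies in the domain $\mathcal D$ defined with $\kappa/8$. The second claim follows from \eqref{e:stab} and Minkowski's inequality.
\end{proof}

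\subsection{Proof of Theorem \ref{t:wigner}}
\emph{Parts (1) and (2).} We may assume that $T$ is large. For suitable $\kappa=\kappa(\alpha)$ we have $\zeta_X\in\mathcal D$, and $m\Im\zeta_X\ge c\min\{T,m\}$. Apply Markov's inequality and Proposition \ref{p:moments} with $p=\min\{cu^2,\log^2m\}$, and then \eqref{e:coupling}. For the original matrix this gives
\[
\PP(Z(\zeta_X)>u)\le e^{-cu^2}+Cm^{-D}\qquad(C\le u\le T).
\]
Part (1) now follows from Lemma \ref{l:reduce}.

The map $X\mapsto\zeta_X$ is $C\sqrt{n/m}$-Lipschitz on $|X|\le2-\alpha$. So $\sup_XZ(\zeta_X)$ is at most the maximum of $Z$ over $C(1+m/T)$ points of $\mathcal D$ with imaginary parts comparable to $T/\sqrt{mn}$. We take a union bound for the truncated matrix, and then apply \eqref{e:coupling} and Lemma \ref{l:reduce}. This proves part (2).

\emph{Part (3).} We may argue along subsequences. If $m/T$ is bounded, the claim follows from part (1). So assume $m/T\to\infty$. By \eqref{e:coupling} we may take $H$ to be truncated. Set
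\[
q_*=\big\lfloor\epsilon_2\min\{T^2,\log(m/T)\}\big\rfloor\to\infty,\qquad N=\big\lceil e^{2C_2q_*}\big\rceil .
\]
The constant $C_2$ appears in \eqref{e:PZ} and depends only on the constant in Proposition \ref{p:moments}. The small constant $\epsilon_2>0$ is chosen afterwards.

Take $N$ equally spaced energies $X_l$ spanning the interval $|X|\le\min\{1,2-\alpha\}$, and write $\zeta_l=\zeta_{X_l}$. Let $\vartheta$ be a smooth cutoff that equals $1$ on the disc of radius $\sqrt{q_*}/14$ around $0$ and vanishes outside the open disc of radius $\sqrt{q_*}/7$. Put $\chi_l=\prod_{k\le l}\vartheta(W(\zeta_k))$. We claim that $\E\chi_N\to0$.

Suppose instead that $\E\chi_N\ge p_0>0$ along a subsequence. Fix $l$, let $\zeta=\zeta_l$, and let $\PP'$ be the probability measure with density $\chi_{l-1}/\E\chi_{l-1}\le1/p_0$. We have
\[
\mathsf A=\overline{(\zeta+2s)}\,\frac{\eta\overline{s'}-\Im s}{2i},\qquad\mathsf B=-\frac12(\zeta+2s)\,\eta^2s'',\qquad\zeta+2s_{sc}=2i\Im s_{sc}+O(\eta).
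\]
Also $(\Im s_{sc})^2\ge1/2$ for large $m$. By Cauchy's estimate,
\[
\Delta:=|\mathsf A-(\Im s_{sc})^2|+|\mathsf B|\le C(\eta+Z/T+Z^2/T^2).
\]
For $1\le q\le q_*$, Proposition \ref{p:moments} gives $\|\Delta\|_{L^q(\PP')}\le Cp_0^{-1/q}(\eta+\sqrt q/T)$. This tends to zero for $q\le\log(1/p_0)$, and it is at most $C\sqrt{\epsilon_2}+o(1)$ for the remaining $q$. So it is at most $1/20$ for large $m$, with $\epsilon_2$ independent of $p_0$. The error in Lemma \ref{l:loop}, divided by $\E\chi_{l-1}$, is at most $p_0^{-1}N^4\eta^c(Cq)^q$. Since $e^{q_*}\le C\eta^{-\epsilon_2}$, this is at most $(q/20)^q$ for small $\epsilon_2$ and large $m$.

By Lemma \ref{l:loop} and H\"older's inequality, the moments $M_q=\E'|W|^{2q}$ therefore satisfy
\[
M_q\ge\frac q2M_{q-1}-\frac q{20}M_q^{1-1/q}-\Big(\frac q{20}\Big)^q\qquad(1\le q\le q_*).
\]
It follows by induction from $M_0=1$ that $M_q\ge(q/20)^q$. Indeed, the inductive hypothesis gives $M_{q-1}\ge e^{-1}(q/20)^{q-1}$. If $M_q<(q/20)^q$, the right side would then be at least $(10/e-2)(q/20)^q>M_q$, a contradiction.

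Proposition \ref{p:moments} gives $M_{2q_*}\le p_0^{-1}(Cq_*)^{2q_*}$. By the Paley--Zygmund inequality,
\begin{equation}\label{e:PZ}
\PP'\big(|W|\ge\sqrt{q_*}/7\big)\ge\frac{M_{q_*}^2}{4M_{2q_*}}\ge p_0e^{-C_2q_*}.
\end{equation}
Hence $\E\chi_l\le(1-p_0e^{-C_2q_*})\,\E\chi_{l-1}$ for every $l$, and $\E\chi_N\le\exp(-p_0e^{C_2q_*})\to0$. This contradiction proves the claim.

So, with probability tending to one, $|W(\zeta_l)|\ge\sqrt{q_*}/14$ for some $l$. By Proposition \ref{p:moments} with $p=q_*$ and a union bound, we also have $\max_lZ(\zeta_l)\le C\sqrt{q_*}\le C\sqrt{\epsilon_2}\,T$ with probability tending to one, where $C$ does not depend on $\epsilon_2$. For small $\epsilon_2$, Lemma \ref{l:reduce} then applies at every $X_l$, and $|W(\zeta_l)|\le C|\Xi(\zeta_l)|$. Thus $\max_l\mathcal E_L(T,X_l)\ge c\sqrt{q_*}/T$, which is part (3).

\emph{The thresholds.} Sufficiency follows from parts (1) and (2). Suppose that $T$ is bounded along a subsequence and that $\mathcal E_L(T,X)\to0$ in probability for every $L$. Then we can choose deterministic configurations with distinct points along which level $T$ converges to the sine process. Since $\Lambda\le2T$, this contradicts Theorem \ref{t:iff}. If instead $T\to\infty$ and $T=O(\sqrt{\log m})$ along a subsequence, part (3) rules out uniform convergence.\qed

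\section{Proof of Theorem \ref{t:quenched}}\label{s:quenched}
By interlacing, $\mathcal F_n$ determines the number of points of $\xi_n$ in any interval up to an error of $T$. So its conditional variance is at most $T^2$. If $T$ is bounded along a subsequence, this is incompatible with the unbounded number variance of the sine process.

Now let $T\to\infty$. It suffices to prove that, for each continuous $\phi\ge0$ with compact support, $\E[e^{-\xi_n(\phi)}\mid\mathcal F_n]$ converges in $L^1$ to its value for the sine process. By Jensen's inequality we may enlarge $\mathcal F_n$, so we may assume $T\le\log n$. Replace the entries outside the corner by independent GUE entries, and call the resulting point process $\xi_n'$. By unitary invariance, given $\mathcal F_n$ this is a rescaling of level $T$ of the rising process started from the spectrum of the corner. So the desired convergence holds for $\xi_n'$, by Theorem \ref{t:wigner}(1).

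To compare $\xi_n$ with $\xi_n'$, we run the replacement argument of \cite[Section 5]{Him26} (see also \cite{EYY12}) conditionally. Truncate both matrices as in Section \ref{ss:loop}, in dimension $n$ and in the same way on the common corner. Add the auxiliary randomness used in the corner to $\mathcal F_n$. The matrices change with probability $o(1)$.

Let $F:\R\to\R$ be smooth with bounded derivatives, with $F(x)=e^{-x}$ for $x\ge0$. Let $\psi$ be a real linear combination of functions $\Im(x-w)^{-1}$ with $w\in\HH$. Then $\xi_n(\psi)$ is a linear combination of values of $\Im s$ at points of height comparable to $1/n$. Replace the at most $nT$ independent entries outside the corner one at a time. Lemma \ref{l:apriori} applies to every intermediate matrix. As in \eqref{e:derivs}, the derivatives of $F(\xi_n(\psi))$ of order at most three in the swapped entry are $O(n^{C\epsilon_1})$, outside a negligible event. The old and new entries have the same first two moments, and they are independent of $\mathcal F_n$ and the other entries. By Taylor's formula, one swap changes the conditional expectation by $O(n^{-3/2+C\epsilon_1})$ in $L^1$. Hence
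\[
\E\big|\E[F(\xi_n(\psi))-F(\xi_n'(\psi))\mid\mathcal F_n]\big|\le CTn^{-1/2+C\epsilon_1}\to0 .
\]

Poisson kernels span a dense subspace of the continuous functions on the circle $\R\cup\{\infty\}$. So we can make $\sup_x(1+x^2)|\phi(x)-\psi(x)|$ as small as we like. For both truncated matrices, the expected sum of $(1+x^2)^{-1}$ over the points is at most $C\,\E\,\Im s(X+i/n)$. This is bounded, by \eqref{e:stab} and Proposition \ref{p:moments}. Therefore the convergence in the last display also holds with $\phi$ in place of $\psi$.\qed

\appendix
\section{Proof of Lemma \ref{l:apriori}}\label{s:app}
This is the usual Schur complement argument \cite{EYY12,HKM19}. We use the following consequence of \cite[Propositions 3.1--3.3]{HKM19} and the standard decoupling of off-diagonal sums. Let $h_k\in\C$ be at most $m$ independent centered variables with $\E|h_k|^2=1/m$ and $|h_k|\le m^{-\delta}$. Let $A$ be a deterministic matrix whose entries are bounded by $B$, and whose rows and columns have Euclidean norm at most $\gamma\sqrt m$. Then, for even $r$ and each $k_0$,
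\begin{equation}\label{e:lde}
\Big\|\sum_lA_{k_0l}h_l\Big\|_{L^r}+\Big\|\sum_{k,l}A_{kl}h_k\bar h_l-\frac1m\Tr A\Big\|_{L^r}\le Cr^2(\gamma+Bm^{-\delta}).
\end{equation}

The case $\eta\ge1$ is trivial. Let $m^{\epsilon_1-1}\le\eta\le1$, and suppose that either $\eta=1$ or $\max_{i,j}|G_{ij}-s_{sc}\delta_{ij}|\le|s_{sc}|/2$. Let $G^{(i)}$ be the resolvent of $H$ with row and column $i$ removed, so that $G^{(i)}_{kl}=G_{kl}-G_{ki}G_{il}/G_{ii}$. In both cases all entries of $G$ and $G^{(i)}$ are bounded by a constant. We have
\[
\frac1{G_{ii}}=H_{ii}-\zeta-\sum_{k,l\ne i}H_{ik}G^{(i)}_{kl}H_{li},\qquad G_{ij}=-G_{ii}\sum_{k\ne i}H_{ik}G^{(i)}_{kj}\quad(j\ne i),\qquad|\Tr G-\Tr G^{(i)}|\le\frac C\eta .
\]
Apply \eqref{e:lde} conditionally on the minor, on the event that the entries of $G^{(i)}$ are bounded. We take $r=2\lceil\log^5m\rceil$, and $\gamma^2=C/(m\eta)$ by the Ward identity. Outside an event of probability $Cm^2e^{-r}$, our assumption then implies $1+(\zeta+s)G_{ii}=O(m^{-c})$ and $G_{ij}=O(m^{-c})$ for all $i\ne j$. Averaging over $i$ and using \eqref{e:stab} gives $s=s_{sc}+O(m^{-c})$. Hence $\max_{i,j}|G_{ij}-s_{sc}\delta_{ij}|=O(m^{-c})$.

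Since $G$ is $m^2$-Lipschitz in $\eta$, we can start at $\eta=1$ and repeat this step, lowering $\eta$ by at most $m^{-3}$ each time. This proves the lemma for $\eta\ge m^{\epsilon_1-1}$. For smaller $\eta$, the Ward identity gives $|\partial_\eta G_{ij}|\le\max_{k,l}|G_{kl}|/\eta$. So $\eta\max_{i,j}|G_{ij}|$ is nondecreasing in $\eta$, and the lemma follows.\qed

\end{document}
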